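\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UT}{\mathbf{U}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\LP}{\mathscr{L}_{\mathrm{Pell}}}
\newcommand{\LH}{\widetilde{\mathscr{L}}_{\mathrm{Heis}}}
\newcommand{\LI}{\widetilde{\mathscr{L}}_{\mathrm{Inv}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Heisenberg characters, lattice paths, and a tridiagonal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a prime power and write $\UT_n(\FF_q)$ for the $n\times n$ unitriangular group over $\FF_q$. Marberg showed that three families of labeled lattice paths index the Heisenberg characters of this group, its Heisenberg supercharacters, and the Heisenberg characters fixed by a certain group of linear characters. We give a short, self-contained proof of all three statements. One induced character formula, whose support is the kernel of a tridiagonal matrix $A_t$, yields the first two. The third comes from solving $A_ta=(1,\dots,1)$ for $t$ and $a$ together. This produces an explicit bijection where the original argument compared two recurrences.
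\end{abstract}

\section{Introduction}

Let $\FF_q$ be a finite field, let $\fkn$ be the algebra of strictly upper triangular $n\times n$ matrices over $\FF_q$, and let $G=\UT_n(\FF_q)=1+\fkn$. No classification of the irreducible characters of $G$ is known for general $n$, but several natural families of characters admit combinatorial descriptions.

One such family consists of the \emph{supercharacters} of Andr\'e \cite{Andre}, Yan \cite{Yan}, and Diaconis and Isaacs \cite{DI}. Fix a nontrivial homomorphism $\theta:\FF_q^+\to\CC^\times$, and for $\lambda\in\fkn^*$ put
\[
\theta_\lambda(g)=\theta(\lambda(g-1)),\qquad v_\lambda=\sum_{g\in G}\overline{\theta_\lambda(g)}\,g\in\CC G .
\]
The supercharacters are the characters $\chi_\lambda$ of the left ideals $\CC Gv_\lambda$.

A second family consists of the \emph{Heisenberg characters}, the irreducible characters whose kernels contain $[G,[G,G]]$. We call such a character \emph{$C$-invariant} if it is unchanged by multiplication by each member of
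\[
C=\{\vartheta\circ\sigma:\vartheta\in\operatorname{Hom}(\FF_q^+,\CC^\times)\},\qquad\text{where }\sigma(g)=\textstyle\sum_i g_{i,i+1}.
\]
Marberg \cite{M} classified these characters using the following objects.

\begin{definition}
A \emph{labeled path} is a finite sequence of steps $(i,j)\in\mathbb{N}^2$, in which each step $(i,j)$ carries an ordered list of $j$ labels from $\FF_q^\times$. The \emph{length} of the step is $i+j$, and the length of a path is the total length of its steps.
\end{definition}

Three sets of labeled paths are needed:
\begin{enumerate}
\item[] $\LP(n,\FF_q)$: paths of length $n-1$ with steps in $\{(1,0),(0,1),(1,1)\}$;
\item[] $\LH(n,\FF_q)$: paths of length $n-1$ with steps in $\{(1,0),(0,1),(1,1),(0,2)\}$ that do not start with $(0,2)$;
\item[] $\LI(n,\FF_q)$: nonempty paths of length $n-1$ or $n-2$ with steps in $\{(0,1),(2,1),(1,2)\}$ that start with $(0,1)$.
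\end{enumerate}
Our purpose is to give a simpler proof of the main result of \cite{M}, which appears below as Theorems \ref{heis-thm}, \ref{pell-thm}, and \ref{inv-thm}.

\begin{theorem}[{Marberg \cite[Theorem 1.1]{M}}]\label{thm1}
For every prime power $q$ and every $n\ge1$, one has bijections
\begin{enumerate}
\item[(1)] $\LP(n,\FF_q)\leftrightarrow\{\text{Heisenberg supercharacters of }\UT_n(\FF_q)\}$;
\item[(2)] $\LH(n,\FF_q)\leftrightarrow\{\text{Heisenberg characters of }\UT_n(\FF_q)\}$;
\item[(3)] $\LI(n,\FF_q)\leftrightarrow\{\text{$C$-invariant Heisenberg characters of }\UT_{n+1}(\FF_q)\}$.
\end{enumerate}
\end{theorem}

We also recover the accompanying enumeration \cite[Theorem 1.2]{M}. Binomial coefficients $\binom mk$ are zero unless $0\le k\le m$.

\begin{theorem}\label{thm2}
If $n\ge1$ and $e\ge0$, then $\UT_{n+1}(\FF_q)$ has exactly
\[
q^{n-e-1}(q-1)^e\left(\binom{n-e}{e}+\binom{n-e-1}{e}(q-1)\right)
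\]
Heisenberg characters of degree $q^e$. Its total number of Heisenberg characters is a polynomial of degree $n$ in $q-1$ with nonnegative integer coefficients, and the leading coefficient is the Fibonacci number $f_n$, where $f_1=f_2=1$.
\end{theorem}

The proof in \cite{M} starts from the Andr\'e--Yan classification of supercharacters. It splits supercharacters into constituents using results from \cite{M_iter,M_exotic,M_comb} and a separate analysis of blocks of even and odd size. Part (3) is then obtained by showing that a sum over compositions satisfies the same recurrence as the number of paths, and Marberg notes that he knows no combinatorial bijection.

The Heisenberg characters have been studied by others as well. The degree count in Theorem \ref{thm2} goes back to Marjoram \cite[Theorem 7]{Marjoram}; see the account in \cite[Section 1.2]{Rossmann}. For odd $q$, a theorem of O'Brien and Voll \cite[Theorem B]{OV} reduces it to counting skew-symmetric matrices by rank. More recently, Fuchs and Kirillov \cite{FK} treated $G/[G,[G,G]]$ by the orbit method. They describe the coadjoint orbits by solving a tridiagonal system on even and odd blocks, and count them by summing over compositions. We know of no proof of parts (1) and (3) besides Marberg's.

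Several of our ingredients come from this earlier work. The functional attached to a path is Marberg's, and the subgroup from which we induce occurs, for a single block, in the proof of \cite[Lemma 3.4]{M}. The matrix $A_t$ appears, up to sign, in both \cite{M} and \cite{FK}. That a character of a group of class two is supported on the radical of a commutator form is classical (compare \cite[Theorem 2.31]{Isaacs}).

The simplification has two sources. First, the steps of a path already put the equations for $\ker A_t$ in triangular form. We can therefore compute each character directly, with no block decomposition, parity cases, or classification of supercharacters. Second, the $C$-invariant characters correspond to the \emph{pairs} $(t,a)$ with $A_ta=(1,\dots,1)$, and a path can be read off from such a pair one step at a time. From character theory we use only basic facts about induction, orthogonality, and character degrees. We do not revisit the application to $\ker\sigma$ in \cite[Theorem 1.3]{M}.

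Section \ref{prelim} records two standard computations, and Section \ref{constr} contains the linear algebra. We prove parts (2) and (1) of Theorem \ref{thm1}, along with Theorem \ref{thm2}, in Section \ref{heis}, and part (3) in Section \ref{inv}.

\section{Preliminaries}\label{prelim}

For the trivial group $\UT_1(\FF_q)$, parts (1) and (2) of Theorem \ref{thm1} match the empty path with the trivial character. From now on we therefore take $G=1+\fkn=\UT_{n+1}(\FF_q)$ with $n\ge1$. We write $e_{ij}$ for the matrix units and $x\cdot y$ for the standard dot product.

\subsection{The first two superdiagonals}

For $g\in G$, define $a(g)\in\FF_q^n$ and $b(g)\in\FF_q^{n-1}$ by $a_i(g)=g_{i,i+1}$ and $b_i(g)=g_{i,i+2}$. Then
\begin{equation}\label{law}
a(gh)=a(g)+a(h),\qquad b_i(gh)=b_i(g)+b_i(h)+a_i(g)a_{i+1}(h).
\end{equation}
Let $N=1+\fkn^3$ be the normal subgroup on which $a$ and $b$ vanish. Its $q^{2n-1}$ cosets are parametrized by the pairs $(a,b)$.

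We have $N=[G,[G,G]]$. Indeed, (\ref{law}) shows that commutators have $a=0$ and that elements with $a=0$ are central modulo $N$. Conversely, $N$ is generated by the elements $1+ce_{ij}=[1+e_{i,i+1},[1+e_{i+1,i+2},1+ce_{i+2,j}]]$ with $j\ge i+3$. So the Heisenberg characters are the irreducible characters of $G/N$.

For $t\in\FF_q^{n-1}$, let $A_t$ be the skew-symmetric $n\times n$ matrix given by
\[
(A_ta)_i=t_ia_{i+1}-t_{i-1}a_{i-1},
\]
where terms involving $t_0=t_n=0$ are omitted. Conjugation preserves $a(g)$, and applying (\ref{law}) to $(hgh^{-1})h=hg$ gives
\begin{equation}\label{conj}
t\cdot b(hgh^{-1})=t\cdot b(g)+a(h)\cdot A_t\,a(g).
\end{equation}

\subsection{Supercharacters as induced characters}

The group $G$ acts on $\fkn^*$ by $(h\lambda)(X)=\lambda(h^{-1}X)$, and the stabilizer of $\lambda$ is
\[
L_\lambda=\{h\in G:\lambda((h-1)X)=0\text{ for all }X\in\fkn\}.
\]
The next lemma is well known \cite{DI}; we include the short proof.

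\begin{lemma}\label{super-lem}
The stabilizer of the line $\CC v_\lambda$ is $L_\lambda$, which acts on it by $\theta_\lambda$. Moreover, $\chi_\lambda=\Ind_{L_\lambda}^G\theta_\lambda$.
\end{lemma}

\begin{proof}
The vectors $v_\mu$ are linearly independent, since the functions $\theta\circ\mu$ are the distinct characters of the additive group $\fkn$. From $h^{-1}g-1=h^{-1}(g-1)+(h^{-1}-1)$ we get $hv_\lambda=\overline{\theta_\lambda(h^{-1})}\,v_{h\lambda}$. Thus $\CC Gv_\lambda$ is a direct sum of lines permuted transitively by $G$, and $L_\lambda$ is the stabilizer of $\CC v_\lambda$. Finally, if $h\in L_\lambda$ then $\lambda(h^{-1}-1)=(h\lambda)(1-h)=-\lambda(h-1)$, so $hv_\lambda=\theta_\lambda(h)v_\lambda$.
\end{proof}

\section{Two lemmas on paths}\label{constr}

We name labeled steps as follows, where $u\in\FF_q$ and $v\in\FF_q^\times$.
\[
\begin{array}{c|c|l|l}
\text{symbol}&\text{length}&\text{meaning if }u=0&\text{meaning if }u\ne0\\ \hline
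{[u]}&1&(1,0)&(0,1)\text{ labeled }u\\
{[u,v]}&2&(1,1)\text{ labeled }v&(0,2)\text{ labeled }u,v\\
\langle u,v\rangle&3&(2,1)\text{ labeled }v&(1,2)\text{ labeled }u,v
\end{array}
\]
Let $P\in\LH(n+1,\FF_q)$. Laid end to end, its steps tile $\{1,\dots,n\}$ by intervals of sizes one and two. Define disjoint sets $I,J$ and vectors $s\in\FF_q^n$, $t\in\FF_q^{n-1}$ by these rules:
\begin{itemize}
\item If a step $[u]$ covers $\{i\}$, put $i$ in $I$, and set $t_{i-1}=0$ and $s_i=u$.
\item If a step $[u,v]$ covers $\{j,j+1\}$, put $j$ in $J$, and set $(t_{j-1},t_j)=(u,v)$ and $s_j=s_{j+1}=0$.
\end{itemize}
The ban on an initial step $(0,2)$ says precisely that these rules give $t_0=0$. By construction $|I|+2|J|=n$, and
\begin{equation}\label{cover}
t_j\ne0\text{ for }j\in J,\qquad\text{and}\qquad t_k\ne0\ \Longrightarrow\ k\in J\text{ or }k+1\in J.
\end{equation}
We regard $\FF_q^I$ and $\FF_q^J$ as coordinate subspaces of $\FF_q^n$.

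\begin{lemma}\label{path-lem}
The sets $I$ and $J$ depend only on $t$. The map $P\mapsto(t,s)$ is a bijection from $\LH(n+1,\FF_q)$ to the set of pairs with $t\in\FF_q^{n-1}$ and $s\in\FF_q^I$.
\end{lemma}

\begin{proof}
Given any $t$, build the path from right to left. When $\{1,\dots,k\}$ remains to be covered, the step covering $k$ must be $[t_{k-2},t_{k-1}]$ if $t_{k-1}\ne0$ (which forces $k\ge2$). Otherwise it must be $[s_k]$, with $s_k\in\FF_q$ arbitrary.
\end{proof}

\begin{lemma}\label{ker-lem}
The kernel of $A_t$ is
\[
R=\{a\in\FF_q^n: a_j=(A_ta)_j=0\text{ for all }j\in J\},
\]
and restriction to the coordinates in $I$ is an isomorphism $R\to\FF_q^I$.
\end{lemma}

\begin{proof}
The equations defining $R$ say that $a_j=0$ and $a_{j+1}=t_{j-1}a_{j-1}/t_j$ for $j\in J$. Read from left to right, they determine the coordinates outside $I$ and leave those in $I$ free. This proves the second claim.

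If $a\in R$ and $i\notin J$, then both terms of $(A_ta)_i$ vanish by (\ref{cover}), so $R\subset\ker A_t$. Conversely, let $A_ta=0$ and $j\in J$. Row $j+1$ gives $t_ja_j=t_{j+1}a_{j+2}$, and by (\ref{cover}) either $t_{j+1}=0$ or $j+2\in J$. Hence $a_j=0$ by descending induction on $j$.
\end{proof}

\section{Heisenberg characters and supercharacters}\label{heis}

Let $P\in\LH(n+1,\FF_q)$ have data $I,J,s,t$. Define $\lambda_{s,t}\in\fkn^*$ and a normal subgroup $H_P$ of index $q^{|J|}$ by
\[
\lambda_{s,t}(g-1)=s\cdot a(g)+t\cdot b(g),\qquad H_P=\{g\in G:a_j(g)=0\text{ for all }j\in J\}.
\]
For $g,h\in H_P$, every product $t_ia_i(g)a_{i+1}(h)$ vanishes by (\ref{cover}). So by (\ref{law}), $\theta_{\lambda_{s,t}}$ restricts to a linear character of $H_P$. Let $\xi_P$ be the character of $G$ induced from it.

\begin{theorem}\label{heis-thm}
The map $P\mapsto\xi_P$ is a bijection from $\LH(n+1,\FF_q)$ to the set of Heisenberg characters of $G$. If $a=a(g)$ and $b=b(g)$, then
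\begin{equation}\label{formula}
\xi_P(g)=\begin{cases}q^{|J|}\,\theta(s\cdot a+t\cdot b)&\text{if }A_ta=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
As $H_P$ is normal, $\xi_P$ vanishes outside $H_P$. The elements $1+\sum_jy_je_{j,j+1}$ with $y\in\FF_q^J$ represent the cosets of $H_P$. For $g\in H_P$, the induced character formula and (\ref{conj}) thus give
\[
\xi_P(g)=\theta(s\cdot a+t\cdot b)\sum_{y\in\FF_q^J}\theta(y\cdot A_ta).
\]
The sum is $q^{|J|}$ if $(A_ta)_j=0$ for all $j\in J$, and zero otherwise. Lemma \ref{ker-lem} now yields (\ref{formula}). In particular, $\xi_P$ is a character of $G/N$.

Let $P'$ be a path with vectors $s',t'$. If $t\neq t'$, summing over $b$ shows that $\langle\xi_P,\xi_{P'}\rangle=0$. If $t=t'$, then Lemma \ref{ker-lem} gives
\[
\langle\xi_P,\xi_{P'}\rangle=q^{2|J|-n}\sum_{a\in\FF_q^I}\theta((s-s')\cdot a)=\delta_{s,s'}.
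\]
So the $\xi_P$ are irreducible and distinct. They exhaust the irreducible characters of $G/N$ because, by Lemma \ref{path-lem},
\[
\sum_P\xi_P(1)^2=\sum_{t\in\FF_q^{n-1}}q^{|I|+2|J|}=q^{2n-1}=|G/N|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By (\ref{formula}), we must count paths with $e$ steps of length two and $n-2e$ steps of length one, where we may assume $2e\le n$. There are $q$ choices for a step of length one. There are $q(q-1)$ choices for a step of length two, or $q-1$ if it comes first. Separating paths by the length of the first step gives
\[
\binom{n-e-1}{e}q^{n-e}(q-1)^e+\binom{n-e-1}{e-1}q^{n-e-1}(q-1)^e,
\]
which is the stated number by Pascal's rule.

An unlabeled path ending at $(n-k,k)$ has $(q-1)^k$ labelings, so the total is a polynomial in $q-1$ with nonnegative integer coefficients and degree at most $n$. The paths with $k=n$ consist of $(0,1)$ followed by steps $(0,1)$ and $(0,2)$ of total length $n-1$, and there are $f_n$ of them.
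\end{proof}

The same formula identifies the supercharacters among the $\xi_P$.

\begin{theorem}\label{pell-thm}
The character $\xi_P$ is a supercharacter if and only if $P\in\LP(n+1,\FF_q)$.
\end{theorem}

\begin{proof}
Let $K=\{i:t_i\ne0\}$. Then $K\supset J$, with equality exactly when $P$ has no step $(0,2)$. For any $s'\in\FF_q^n$ we have $\lambda_{s',t}((h-1)X)=\sum_it_ia_i(h)X_{i+1,i+2}$, so
\begin{equation}\label{stab}
L_{\lambda_{s',t}}=\{h\in G:a_i(h)=0\text{ for all }i\in K\}.
\end{equation}
If $K=J$, this group is $H_P$, and $\xi_P=\chi_{\lambda_{s,t}}$ by Lemma \ref{super-lem}.

Conversely, suppose $\xi_P=\chi_\lambda$. By (\ref{formula}), each $g$ with $a(g)=0$ acts on $\CC Gv_\lambda$ as the scalar $\theta(t\cdot b(g))$. By Lemma \ref{super-lem}, this scalar is $\theta_\lambda(g)$. A nonzero linear functional takes every value in $\FF_q$, so $\lambda-\lambda_{0,t}$ must vanish on all $g-1$ with $a(g)=0$. That is, $\lambda=\lambda_{s',t}$ for some $s'$. Lemma \ref{super-lem} and (\ref{stab}) now give $q^{|J|}=\chi_\lambda(1)=q^{|K|}$, so $K=J$.
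\end{proof}

\section{A bijection for invariant characters}\label{inv}

Let $\one=(1,\dots,1)$, and let $\cS_n$ be the set of pairs $(t,a)\in\FF_q^{n-1}\times\FF_q^n$ with $A_ta=\one$. The remaining part of Theorem \ref{thm1} is the following statement.

\begin{theorem}\label{inv-thm}
The $C$-invariant Heisenberg characters of $G$ are in explicit bijection with $\cS_n$, and $\cS_n$ is in explicit bijection with $\LI(n,\FF_q)$.
\end{theorem}

The first bijection is given by the next lemma.

\begin{lemma}\label{inv-lem}
Send $(t,a)\in\cS_n$ to $\xi_P$, where $P$ is the path with vector $t$ and with $s_i=a_i$ for $i\in I$. This is a bijection from $\cS_n$ to the set of $C$-invariant Heisenberg characters of $G$.
\end{lemma}

\begin{proof}
A character is $C$-invariant exactly when $\sigma(g)=\one\cdot a(g)$ vanishes on its support. For $\xi_P$, this means by (\ref{formula}) that $\one$ is orthogonal to $\ker A_t$. Since $A_t$ is skew-symmetric, this holds if and only if $A_ta=\one$ has a solution. The solutions then form a coset of $\ker A_t$, so by Lemma \ref{ker-lem} exactly one of them agrees with a given $s$ on $I$.
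\end{proof}

\begin{proof}[Proof of Theorem \ref{inv-thm}]
It remains to match $\cS_n$ with $\LI(n,\FF_q)$. Consider the equations
\[
(E_i)\qquad t_ia_{i+1}-t_{i-1}a_{i-1}=1,\qquad\text{where }t_0a_0=0.
\]
Thus $\cS_n$ is defined by $E_1,\dots,E_{n-1}$ together with $-t_{n-1}a_{n-1}=1$. For $k\ge1$, let $\cT_k$ be the set of solutions $(t_1,\dots,t_{k-1};a_1,\dots,a_k)$ of $E_1,\dots,E_{k-1}$ with $a_k\ne0$. Put $\cT_0=\varnothing$. Deleting $t_{n-1}$ and $a_n$ gives a bijection
\begin{equation}\label{delete}
\cS_n\to\cT_{n-1}.
\end{equation}
Indeed, both sets are empty if $n=1$. If $n\ge2$, the last equation says that $a_{n-1}\neq0$ and $t_{n-1}=-1/a_{n-1}$, and then $E_{n-1}$ determines $a_n$.

We now define bijections $\Phi:\cT_k\to\LI(k+1,\FF_q)$ by induction on $k$. Both sets are empty for $k=0$. For $k\ge2$, the equation $E_{k-1}$ merely determines $t_{k-1}$. An element of $\cT_k$ is therefore a free choice of $a_k\in\FF_q^\times$, together with a solution $(t_1,\dots,t_{k-2};a_1,\dots,a_{k-1})$ of $E_1,\dots,E_{k-2}$. There are three cases.
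\begin{enumerate}
\item[(a)] Suppose $k=1$, or $k=2$ and $a_1=0$. Then $a_k$ is the only choice made. Take the one-step path $[a_k]$.
\item[(b)] Suppose $k\ge2$ and $a_{k-1}\ne0$. Then the shorter solution is an arbitrary $x\in\cT_{k-1}$. Take $\Phi(x)$ followed by $[a_k]$.
\item[(c)] Suppose $k\ge3$ and $a_{k-1}=0$. Then $t_{k-2}\in\FF_q$ is free, and $E_1,\dots,E_{k-2}$ say exactly that $(t_1,\dots,t_{k-3};a_1,\dots,a_{k-2})\in\cS_{k-2}$. By (\ref{delete}), this is the same as an arbitrary $x\in\cT_{k-3}$. Take $\Phi(x)$ followed by $\langle t_{k-2},a_k\rangle$.
\end{enumerate}
A path in $\LI(k+1,\FF_q)$ has exactly one of three forms. It is a single step $(0,1)$, which is possible just when $k\le2$; or it is a path in $\LI(k,\FF_q)$ followed by a step $(0,1)$; or it is a path in $\LI(k-2,\FF_q)$ followed by a step of length three. By induction, cases (a), (b), and (c) respectively produce each such labeled path exactly once. So $\Phi$ is a bijection, and composing it with (\ref{delete}) completes the proof.
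\end{proof}

\begin{remark}
For $n=3$, the elements of $\cS_3$ are $t=(v,-v)$ and $a=(u,\,v^{-1},\,-u-v^{-1})$, with $u\in\FF_q$ and $v\in\FF_q^\times$. The $C$-invariant Heisenberg characters of $\UT_4(\FF_q)$ are thus the $q(q-1)$ characters $\xi_P$ with $P=([u],[v,-v])$. The corresponding path in $\LI(3,\FF_q)$ is $([u],[v^{-1}])$ if $u\ne0$, and $([v^{-1}])$ if $u=0$.
\end{remark}

\end{document}
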